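\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb C}
\newcommand\bbH{\mathbb H}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\fg{\mathfrak g}
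\newcommand\fn{\mathfrak n}
\newcommand\ft{\mathfrak t}
\newcommand\hM{\widehat M}
\newcommand\Pt{\mathsf P_t}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Sp{\operatorname{Sp}}

\begin{document}
\title[Taub-NUT deformations of arbitrary order]{Geometry at infinity and $L^2$ cohomology of Taub-NUT deformations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all complete simply connected toric hyperk\"ahler manifolds of finite topological type. These are the Taub-NUT deformations, of any order $m$, of the ones with maximal volume growth. We show that the metric is always associated with a Lie structure at infinity, that its volume growth has order $\dim M-m$, and that it has a unique tangent cone at infinity, which we identify. We then compute the reduced $L^2$ cohomology. It is concentrated in the middle degree, and its dimension is the sum of the middle Betti numbers of the components of the fixed set of the torus generated by the deformation. In particular, this dimension is the Euler characteristic for deformations of maximal order, and it is one for the Taubian-Calabi metric.
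\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperk\"ahler metric is a metric that is K\"ahler for three complex structures $I_1,I_2,I_3$ obeying the quaternion relations. In dimension four, the ends of the complete examples with fast curvature decay are well understood, see for instance \cite{Kr,CC}. In higher dimensions, the quotient construction of \cite{HKLR} supplies many complete examples, but their curvature usually fails to decay and their ends are harder to describe. One reason to describe them is that duality conjectures from physics predict their spaces $\cH^k$ of $L^2$ harmonic $k$-forms, that is, their reduced $L^2$ cohomology. Such spaces were studied by Hitchin \cite{Hi} and by Hausel, Hunsicker and Mazzeo \cite{HHM}, and were computed for generic quiver varieties by Dimakis and Rochon \cite{DR}.

This paper concerns \textbf{toric} hyperk\"ahler manifolds, those $M^{4n}$ with an effective tri-Hamiltonian action of an $n$-dimensional torus $T$. We assume throughout that $M$ is complete, simply connected and of finite topological type. By Bielawski's classification \cite{Bi}, the metric is then a Taub-NUT deformation of a hyperk\"ahler quotient of $\bbH^d$ by a torus. The deformation is specified by an injective linear map $\sigma:\bbR^m\to\ft$ into the Lie algebra of $T$, and $m\in\{0,\dots,n\}$ is its \textbf{order}. We write $g_\sigma$ for the metric and
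$$
T_\sigma:=\overline{\exp\sigma(\bbR^m)}\subset T .
$$

The closest earlier work is that of Rochon \cite{Ro}, which treats three cases.
\begin{enumerate}
\item For $m=0$ and generic parameters, the metric is quasi-asymptotically conical (QAC) and its reduced $L^2$ cohomology is $\Im(H^*_c(M)\to H^*(M))$.
\item For $m=1$, if the undeformed metric is asymptotically conical, then $g_\sigma$ is a warped quasi-foliated boundary metric. It has bounded geometry, volume growth of order $4n-1$ and a unique tangent cone at infinity. This refines results of Min \cite{Min}. When $n\ge2$, the hypothesis allows only the Euclidean and Calabi metrics.
\item For $m=n$, if the undeformed metric is Euclidean, then $g_\sigma$ is a quasi-fibred boundary metric with tangent cone $\bbR^{3n}$, and its reduced $L^2$ cohomology has dimension one.
\end{enumerate}
Intermediate orders, and deformations of QAC metrics that are not asymptotically conical, are left open in \cite{Ro}. The $L^2$ cohomology in case (2) is not computed there either.

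We treat all orders and all smooth quotients. Our first result is the following (see Theorem~\ref{lie}, Proposition~\ref{volume} and Theorem~\ref{cone} for details).

\begin{theorem}\label{A}
Let $(M^{4n},g_\sigma)$ be a complete simply connected toric hyperk\"ahler manifold of finite topological type, of order $m$.
\begin{enumerate}
\item The metric is associated with a Lie structure at infinity, on a compactification of $M$ that does not depend on $\sigma$. In particular, it has bounded geometry.
\item Its volume growth has order $4n-m$.
\item It has a unique tangent cone at infinity. This cone splits off a factor $\bbR^{3m}$ and has dimension $4n-\dim T_\sigma$.
\end{enumerate}
\end{theorem}

Bielawski \cite{Bi} had already observed that the volume growth detects the order. Our main result says that the $L^2$ cohomology localizes on the fixed set of $T_\sigma$ (Theorem~\ref{main}).

\begin{theorem}\label{B}
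For every manifold as in Theorem~\ref{A}, we have $\cH^k(M,g_\sigma)=0$ for $k\ne2n$, and
$$
\dim\cH^{2n}(M,g_\sigma)=\sum_F b_{\frac12\dim F}(F),
$$
where $F$ runs over the connected components of the fixed set of $T_\sigma$.
\end{theorem}

For $m=0$ this gives a new proof of the formula in case (1), and for $n=1$ it agrees with \cite{HHM}. Here are three consequences (Examples~\ref{ex1}--\ref{ex3}).

\begin{corollary}\label{C}
\leavevmode
\begin{enumerate}
\item For every deformation of maximal order, $\dim\cH^{2n}=\chi(M)$.
\item For a deformation of $\bbH^n$ of any order, $\dim\cH^{2n}$ is $0$ if $\sigma(\bbR^m)$ lies in a coordinate hyperplane, and $1$ otherwise. In particular, the Taubian-Calabi metric has exactly one $L^2$ harmonic form up to scale.
\item For the deformations of order one of the Calabi metric on $T^*\bbC\bbP^n$, $\dim\cH^{2n}$ takes every value in $\{2,\dots,n+1\}$, the generic value being $n+1$.
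\end{enumerate}
\end{corollary}

The Taubian-Calabi metric describes monopoles with non-abelian unbroken gauge group. Harmonic forms on such moduli spaces were discussed as a test of duality by Lee, Weinberg and Yi \cite{LWY}.

The compactification in Theorem~\ref{A} is a variant of the QAC compactification of \cite{DR,Ro}. The new observation is that $\sigma$ changes only the Lie algebroid. We do not place $g_\sigma$ in one of the named classes of metrics of \cite{Ro}, so in cases (1)--(3) that paper gives more explicit asymptotic models.

The proof of Theorem~\ref{B} uses no pseudodifferential calculus. We first prove a Hardy inequality for forms of degree other than $2n$. It comes from the integral formula of Donnelly and Xavier \cite{DX}, applied to an HKT potential in the sense of \cite{GP} and averaged over $\Sp(1)$. (The group $\Sp(1)$ also plays a role in the spectral estimates of \cite{DR}.) We next compare harmonic forms with the ground states of a Witten deformation \cite{Wi} by a small moment map. A uniform spectral gap comes from Gromov's Lefschetz argument \cite{Gr}, which Hitchin \cite{Hi} used to prove vanishing outside the middle degree. Potentials of this kind appear in the index computations of Stern and Yi \cite{SY}. The comparison shows that harmonic forms decay and are determined by finitely many periods. Finally, we find the relations among these periods and count their solutions using the combinatorics of Hausel and Swartz \cite{HS}.

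Section~\ref{s2} recalls the metrics and constructs the Lie structure at infinity. Section~\ref{s3} completes the proof of Theorem~\ref{A}. Section~\ref{s4} builds vector fields and an averaging operator adapted to the geometry. Section~\ref{s5} proves that harmonic forms decay, and Section~\ref{s6} proves Theorem~\ref{B} and its corollary.

\section{Toric hyperk\"ahler metrics and their Lie structure at infinity}\label{s2}

In this section we fix notation and compactify $M$. Let $\ft=\bbR^n$ and $T=\ft/2\pi\bbZ^n$. Fix nonzero vectors $u_1,\dots,u_d\in\bbZ^n$ spanning $\ft$, and points $\lambda_1,\dots,\lambda_d\in\bbR^3$. Let $\varpi:\bbR^d\to\ft$ be the map $\xi\mapsto\sum\xi_ku_k$, let $\fn$ be its kernel, and let $N$ be the kernel of the induced map $T^d\to T$. We call $S\subset\{1,\dots,d\}$ \textbf{independent}, or a \textbf{basis}, if $(u_k)_{k\in S}$ is. The span of this family is $U_S$, and the set of bases is $\cI$. For $x=(x^1,x^2,x^3)$ in $E:=\bbR^3\otimes\ft^*$, put
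$$
x_k=x(u_k)-\lambda_k\in\bbR^3,\qquad r_k=|x_k|,\qquad s_k=1+r_k .
$$

\begin{hypothesis}\label{hyp}
For every $x\in E$, the family $(u_k)_{x_k=0}$ is part of a basis of $\bbZ^n$.
\end{hypothesis}

Equivalently, every independent set gives part of a basis of $\bbZ^n$, and
\begin{equation}\label{circuit}
\textstyle\sum_k\xi_k\lambda_k\neq0\quad\text{for every nonzero }\xi\in\fn\text{ of minimal support.}
\end{equation}

The circle acts on $q=z+wj\in\bbH$ by $(e^{-it}z,e^{it}w)$, with moment map
$$
h(q)=\big(\tfrac12(|w|^2-|z|^2),\,izw\big)\in\bbR\times\bbC=\bbR^3,\qquad |h(q)|=\tfrac12|q|^2 .
$$
The flat metric is $|dh|^2/(2|h|)+2|h|\vartheta^2$. Here $\vartheta$ is the Hopf connection, whose curvature is, up to sign, half the pull-back of the area form of the unit sphere. Set
$$
\hM=\{q\in\bbH^d: \text{there is }x\in E\text{ with }h(q_k)=x_k\text{ for all }k\},\qquad M=\hM/N .
$$
Under Hypothesis~\ref{hyp}, $M$ is a simply connected manifold and $x:M\to E$ is the quotient by $T$, see \cite{BD}. The stabilizer of a point is the subtorus with Lie algebra $U_{\{k:x_k=0\}}$, so there is one fixed point $p_I$ for each $I\in\cI$. Near a point where $q_l\ne0$ for all $l\notin I$, we can use $N$ to fix the phases of these $q_l$, and then $(q_k)_{k\in I}$ are coordinates on $M$. The functions $r_k=\frac12|q_k|^2$ are smooth on $M$.

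Given an injective $\sigma:\bbR^m\to\ft$, put
$$
W=\sigma(\bbR^m),\qquad K=W^\perp\subset\ft^*,\qquad \fg=\varpi^{-1}(W),\qquad x'=x\circ\sigma\in\bbR^{3m}=\Im\bbH^m .
$$
For $\xi\in\fg$, let $\tau(\xi)=\sigma^{-1}\varpi(\xi)\in\Re\bbH^m$. The vector fields $X_\xi=(\xi\cdot q,\tau(\xi))$ on $\bbH^d\times\bbH^m$ generate an action of $G\cong N\times\bbR^m$. The metric $g=g_\sigma$ is the hyperk\"ahler quotient metric on
$$
\{(q,p): q\in\hM,\ \Im p=x'\}/G ,
$$
which we identify with $M$ through the slice $\Re p=0$. The moment map of $T$ is $x$. By \cite[Theorems 1 and 3]{Bi}, every complete simply connected toric hyperk\"ahler manifold of finite topological type is of this form.

Let $b_1,\dots,b_m$ be the images under $\sigma$ of the standard basis, and let $\theta=\sum u_k\vartheta_k$. Where all $r_k>0$, taking the quotient of the flat metric gives the familiar formula \cite{PP,Bi}
\begin{equation}\label{metric}
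g=\sum_{a=1}^3\Phi(dx^a,dx^a)+\Phi^{-1}(\theta,\theta),\qquad \Phi=\sum_{j=1}^m b_j\otimes b_j+\sum_{k=1}^d\frac{u_k\otimes u_k}{2r_k}.
\end{equation}
We write $|\cdot|_\Phi$ for the norms induced by $\Phi$ on $\ft^*$, $E$ and $\ft$. For $X\in\ft$, the number $|X|_\Phi$ is the length of the Killing field $X$ and of each form $dx^a(X)$. By \eqref{metric},
\begin{equation}\label{basic}
|dr_k|^2\le|u_k|_\Phi^2\le2r_k,\qquad |b_j|_\Phi\le1 .
\end{equation}
The letters $c,C$ denote positive constants that depend only on the data $(u,\lambda,\sigma)$ and on choices fixed once and for all. We write $A\asymp B$ for $cB\le A\le CB$.

\begin{definition}[\cite{ALN}]
A \textbf{Lie structure at infinity} on $M$ consists of a compact manifold with corners $\overline M$ with interior $M$, a vector bundle $A\to\overline M$, and a bundle map $A\to T\overline M$. This map must be an isomorphism over $M$ and send the smooth sections of $A$ onto a Lie algebra of vector fields tangent to the boundary. A metric on $M$ is \textbf{associated} with the structure if it extends to a smooth Euclidean metric on $A$.
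\end{definition}

An associated metric is complete, its curvature is bounded with all its derivatives \cite{ALN}, and its injectivity radius is positive \cite{Bui}.

Let $\widetilde{\bbH^d}$ be obtained from the radial compactification of $\bbH^d$ by blowing up the boundaries of all proper quaternionic coordinate subspaces, in order of increasing dimension. This is the QAC compactification of \cite[\S3]{Ro} for the full torus $T^d$. Each boundary point determines a partition $\{1,\dots,d\}=S_0\sqcup\dots\sqcup S_l$ of the coordinates by rate of growth, where $S_0$ is the possibly empty set of bounded ones. Put $\varrho_0=1$ and $\varrho_i=|q_{S_i}|$ for $i\ge1$. Then
$$
q_{S_0},\qquad \hat q_{S_i}=q_{S_i}/\varrho_i,\qquad t_i=\varrho_{i-1}/\varrho_i\qquad(1\le i\le l)
$$
are coordinates near the point. At the point itself, all $t_i$ vanish and no $\hat q_k$ does. In these coordinates one sees that constant vector fields and the generators of $T^d$ extend smoothly and are tangent to the boundary.

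\begin{theorem}\label{lie}
The closure $\widetilde M$ of $\hM$ in $\widetilde{\bbH^d}$ is a submanifold with corners, transverse to all faces, on which $N$ acts freely. For every $\sigma$, the metric $g_\sigma$ is associated with a Lie structure at infinity on $\overline M=\widetilde M/N$.
\end{theorem}

\begin{proof}
Work near a boundary point of $\widetilde M$. Say that $\xi\in\bbR^d\setminus\{0\}$ has \emph{level} $i$ if $i$ is the largest index with $\xi|_{S_i}\ne0$. By row reduction, every subspace of $\bbR^d$ has a basis whose elements of level $i$ have linearly independent restrictions to $S_i$, for each $i$.

The set $\hM$ is defined by the equations $\sum_k\xi_k(h(q_k)+\lambda_k)=0$, with $\xi$ in such a basis of $\fn$. Divide those of level $i$ by $\varrho_i^2$. They become smooth up to the boundary, and at $t=0$ they read
$$
\sum_{k\in S_0}\xi_k(h(q_k)+\lambda_k)=0\quad(\text{level }0),\qquad \sum_{k\in S_i}\xi_kh(\hat q_k)=0\quad(\text{level }i\ge1).
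$$
Different levels involve different variables. For $i\ge1$ the differentials are independent, since $h$ is a submersion away from $0$. By homogeneity, this remains true on the unit sphere, along the zero set. For level $0$, let $Z=\{k\in S_0:q_k=0\}$. If a nonzero element of $\fn$ were supported in $Z$, we could choose it of minimal support, and its equation would contradict \eqref{circuit}. So $Z$ is independent, and the differentials of level $0$ are independent too. The zero set is therefore a submanifold transverse to the faces, and it equals the closure of its interior. The stabilizer in $N$ of our point is $N\cap T^Z$, which is trivial by Hypothesis~\ref{hyp}.

The tangent bundle of the quotient pulls back to the bundle
$$
\cA=\big(\operatorname{span}_\bbH\{X_\xi:\xi\in\fg\}\big)^\perp\subset\hM\times\bbH^{d+m}.
$$
Take a basis of $\fg$ as above, and divide $X_\xi$ by $\varrho_i$ when $\xi$ has level $i$. The resulting vectors are smooth up to the boundary. At $t=0$, those of level $i\ge1$ equal $(\xi_k\cdot\hat q_k)_{k\in S_i}$, so they are independent over $\bbH$. Those of level $0$ lie in $\bbH^{S_0}\times\bbH^m$. They are also independent, because the real components of a relation would give elements of $\ker\tau=\fn$ supported in $Z$. Hence $\cA$ extends to a smooth subbundle of $\widetilde M\times\bbH^{d+m}$. Put $A=\cA/N$, with the metric induced from $\bbH^{d+m}$.

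Choose a linear right inverse $\tilde\sigma$ of $\tau$. A section of $A$ is an $N$-equivariant section $Y=(\dot q,\dot p)$ of $\cA$. Put $\xi_Y=\tilde\sigma(\Re\dot p)$. Then $Y-X_{\xi_Y}$ is tangent to the slice, so $Y$ is represented on $\hM$ by the vector field $\tilde Y=\dot q-\xi_Y\cdot q$. This field is smooth on $\widetilde M$ and tangent to the boundary, which defines $A\to T\overline M$. The Levi-Civita connection of the quotient is the projection to $\cA$ of the flat derivative of $G$-invariant lifts, that is,
$$
\nabla_YY'=\operatorname{pr}_\cA\big(\tilde Y(Y')+\xi_Y\cdot Y'\big),
$$
where $\xi_Y$ acts on the $\bbH^d$ component. This is a smooth section of $A$, and hence so is $[Y,Y']=\nabla_YY'-\nabla_{Y'}Y$.
\end{proof}

\section{Volume growth and tangent cone at infinity}\label{s3}

In this section we determine the large-scale shape of $M$. We measure distances with the function $\rho\ge1$ defined by
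\begin{equation}\label{rho}
\rho^2=1+\sum_kr_k+\tfrac23|x'|^2 ,\qquad\text{so that}\quad \rho\asymp1+|x'|+|x|^{1/2}.
\end{equation}
The coefficient $\frac23$ will matter in Section~\ref{s5}. By \eqref{metric} and the Cauchy--Schwarz inequality, $|d(\rho^2)|^2\le2\sum r_k+\frac{16}9|x'|^2\le\frac83\rho^2$. Hence
\begin{equation}\label{drho}
|d\rho|^2\le\tfrac23 .
\end{equation}

\begin{lemma}\label{paths}
Let $q\in\hM$ lie over $x$, and let $y\in E$. There is $\tilde q\in\hM$ over $x+y$ with $|q-\tilde q|\le C|y|^{1/2}$ and $\dist_g(q,\tilde q)\le|y'|+C|y|^{1/2}$. Two points $q,\tilde q$ over the same $x$ satisfy $\dist_g(q,\tilde q)\le\frac\pi2|q-\tilde q|$. Consequently $\rho\asymp1+\dist_g(o,\cdot)$ for a fixed $o\in M$.
\end{lemma}

\begin{proof}
The $g$-length of a path is at most the Euclidean length of the corresponding path $(q,x')$. A horizontal lift to $\bbH$ of a segment of length $l$ in $\bbR^3$ has length at most $C\sqrt l$, even if the segment passes through $0$. This gives the first claim. For the second, rotate each coordinate. The last claim follows from the first two and \eqref{drho}.
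\end{proof}

Let $\cJ$ be the set of $J\subset\{1,\dots,d\}$ such that $(u_j)_{j\in J}$ is a basis of $\ft/W$. For $J\in\cJ$, let $(\xi_{J,j})_{j\in J}$ be the dual basis of $K$, and put
\begin{equation}\label{vJk}
v_{J,k}=u_k-\sum_{j\in J}\xi_{J,j}(u_k)\,u_j\in W .
\end{equation}
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det\Phi=\sum_Sc_S\prod_{k\in S}r_k^{-1},\qquad c_S>0,
\end{equation}
where $S$ runs over the independent sets containing an element of $\cJ$.

\begin{proposition}\label{volume}
The ball of radius $R\ge1$ centred at $o$ has volume $\asymp R^{4n-m}$.
\end{proposition}

\begin{proof}
By \eqref{metric}, the volume measure pushes forward to a constant multiple of $\det\Phi\,dx$ on $E$. Consider one term of \eqref{CB}, with $S\supset J\in\cJ$. The vectors $v_{J,k}$ for $k\in S\setminus J$ are independent. Complete them to a basis of $W$, and use as coordinates the $x_j$ for $j\in J$ and the $x(v)$ for $v$ in this basis. For large $R$, Lemma~\ref{paths} lets us replace the ball by the box $|x_j|\le R^2$, $|x(v)|\le R$. Integrate first in the variables $x(v)$, using the bound $\int_{|y|\le R}|y-a|^{-1}d^3y\le CR^2$, which is uniform in $a$. The term contributes $O(R^{3m-|S\setminus J|}R^{4(n-m)})$, and it contributes $\asymp R^{4n-m}$ when $S=J$.
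\end{proof}

To describe the tangent cone, let
$$
\Sigma=\{q\in\bbH^d:\text{there is }x\in\bbR^3\otimes K\text{ with }h(q_k)=x(u_k)\text{ for all }k\},\qquad\Gamma=\overline{\exp\fg}\subset T^d .
$$
We give the cone $\Sigma$ the length metric induced from $\bbH^d$. By the proof of Lemma~\ref{paths}, this metric induces the usual topology.

\begin{theorem}\label{cone}
As $R\to\infty$, the spaces $(M,R^{-2}g,o)$ converge in the pointed Gromov--Hausdorff sense to $(\Sigma/\Gamma)\times\bbR^{3m}$. This cone has dimension $4n-\dim T_\sigma$.
\end{theorem}

\begin{proof}
Call $(q/R,x'/R)$ the rescaled coordinates of $q\in\hM$. Their limits as $R\to\infty$ lie in $\Sigma\times\bbR^{3m}$. Every $(q,a)\in\Sigma\times\bbR^{3m}$ is such a limit: if $q$ lies over $x$, use points over $R^2x+R\,\iota(a)$, where $\iota$ is a linear right inverse of $x\mapsto x'$. By Lemma~\ref{paths}, it therefore suffices to prove the following. If the rescaled coordinates of $q_R$ and $\tilde q_R$ converge to $(q,a)$ and $(\tilde q,\tilde a)$ along a sequence $R\to\infty$, then
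$$
R^{-2}\dist_g(q_R,\tilde q_R)^2\longrightarrow\dist_{\Sigma/\Gamma}(q,\tilde q)^2+|a-\tilde a|^2 .
$$

For the lower bound, lift a minimizing geodesic horizontally to $\bbH^d\times\bbH^m$ and rescale. A subsequence of the projections to $\bbH^d\times\Im\bbH^m$ converges uniformly to a path in $\Sigma\times\bbR^{3m}$ from $(q,a)$ to $\Gamma\tilde q\times\{\tilde a\}$. The bound follows because length is lower semicontinuous.

For the upper bound, take a path $\gamma:[0,1]\to\Sigma$ from $q$ to $\exp(\xi)\tilde q$, with $\xi\in\fg$, whose speed is constant and close to $\dist_{\Sigma/\Gamma}(q,\tilde q)$. Since $\exp(\xi)$ moves points of $M$ by at most $|\tau(\xi)|$, we may assume $\xi=0$. Let $\gamma$ lie over $x(t)$. If $u_k\in W$, then $\gamma_k\equiv0$. We claim that the other $\gamma_k$ can be made nowhere zero, at the price of moving the endpoints and increasing the length by arbitrarily small amounts.

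For $u_k\notin W$, let $A_k\subset[0,1]$ be the $\delta$-neighbourhood of the convex hull of the zeros of $\gamma_k$. Replace $x(t)$ by $x(t)+y$, where $y$ is uniformly distributed in the ball of radius $\epsilon$ in $\bbR^3\otimes K$. Almost surely, the paths $(x(t)+y)(u_k)$ avoid $0$. Lift them to $\bbH$ by parallel transport of $\gamma_k$ outside $A_k$, and horizontally on $A_k$. Outside $A_k$, the energy of the lift tends to that of $\gamma_k$ as $\epsilon\to0$. On $A_k$, its expected energy is at most that of $\gamma_k$, because $y(u_k)$ is radially distributed and $1/|\cdot|$ is superharmonic on $\bbR^3$. The gaps at the ends of $A_k$ are closed by rotating the $k$th coordinate, which adds length $O(\delta+\sqrt\epsilon)$. Letting $\epsilon\to0$ and then $\delta\to0$ proves the claim.

Parametrize the new path $\gamma$ with constant speed $l$, and let $a(t)$ be the segment from $a$ to $\tilde a$. Lift $R^2x(t)+R\,\iota(a(t))$ to $\hM$ as follows. If $u_k\notin W$, use parallel transport of $R\gamma_k$. If $u_k\in W$, use a horizontal lift, which has size and length $O(\sqrt R)$. In rescaled coordinates, the length of the result tends to $(l^2+|a-\tilde a|^2)^{1/2}$. By Lemma~\ref{paths}, its endpoints are at arbitrarily small rescaled distance from $q_R$ and $\tilde q_R$. This proves the upper bound.

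Finally, $\Sigma/T^d=\bbR^3\otimes K$. The generic stabilizer $T^{\{k:u_k\in W\}}$ lies in $\Gamma$, and $T^d/\Gamma=T/T_\sigma$. So the dimension is $3m+3(n-m)+n-\dim T_\sigma$.
\end{proof}

\section{Vector fields adapted to the arrangement}\label{s4}

In this section we construct uniformly Lipschitz maps of $M$ that move points over large distances. Averaging over them will turn $L^2$ bounds into pointwise bounds. Fix a smooth function $\kappa:\bbR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{lift}
Let $\lambda$ and $\tilde\lambda$ satisfy Hypothesis~\ref{hyp}, and let $\Theta:M_\lambda\to E$ be smooth and $T$-invariant. Put $\delta_k=\Theta(u_k)+\lambda_k-\tilde\lambda_k$. Suppose that each $\delta_k$ vanishes near $\{r_k=0\}$, and that for some $\epsilon\le\frac12$,
$$
|\delta_k|\le\epsilon r_k,\qquad|d\Theta(Y)|_\Phi\le\epsilon|Y|\quad\text{for all }Y\in TM_\lambda .
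$$
Then $x\mapsto x+\Theta$ lifts to a smooth equivariant map $\phi_\Theta:M_\lambda\to M_{\tilde\lambda}$ with $|\phi_\Theta^*\tilde g-g|\le C\epsilon$.
\end{lemma}

\begin{proof}
Transport $q_k$ along the segment from $x_k$ to $x_k+\delta_k$ with the Hopf connection. This is smooth, because it is the identity near $q_k=0$. In \eqref{metric}, both $\Phi$ and $dx$ change by a relative amount $O(\epsilon)$. The form $\phi_\Theta^*\vartheta_k-\vartheta_k$ is obtained by integrating the curvature along the segment, so its norm is at most $Cr_k^{-2}\cdot\epsilon r_k\cdot r_k^{1/2}$. By \eqref{basic}, $|\phi_\Theta^*\theta-\theta|_\Phi\le C\epsilon$.
\end{proof}

\begin{proposition}\label{qi}
For fixed $u$ and $\sigma$, the manifolds $(M_\lambda,g_\sigma)$ satisfying Hypothesis~\ref{hyp} are all bi-Lipschitz diffeomorphic.
\end{proposition}

\begin{proof}
Condition \eqref{circuit} removes finitely many subspaces of codimension three, so the set of parameters is open and connected. We may thus take $\tilde\lambda$ close to $\lambda$. For small $\delta>0$, consider the partition of unity
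$$
\chi_S=\prod_{k\in S}(1-\kappa(r_k/\delta))\prod_{k\notin S}\kappa(r_k/\delta).
$$
By \eqref{circuit}, $\chi_S=0$ unless $S$ is independent. For independent $S$, choose $y_S\in E$ with $y_S(u_k)=\tilde\lambda_k-\lambda_k$ for $k\in S$ and $|y_S|\le C|\tilde\lambda-\lambda|$. Put $\Theta=\sum\chi_Sy_S$. Then $\delta_k=0$ where $r_k\le\delta$. Where $\chi_S\chi_{S'}\ne0$, the difference $y_S-y_{S'}$ vanishes on every $u_k$ with $r_k\le\delta$, so $|y_S-y_{S'}|_\Phi\le C|\tilde\lambda-\lambda|$. Since $|d\chi_S|\le C$ and $\sum d\chi_S=0$, Lemma~\ref{lift} applies with $\epsilon=C|\tilde\lambda-\lambda|$. For small $\epsilon$, the metric $\phi_\Theta^*\tilde g$ is complete and comparable to $g$. So $\phi_\Theta$ is a covering, and it is a diffeomorphism because $M_{\tilde\lambda}$ is simply connected.
\end{proof}

\begin{definition}
A smooth $T$-invariant map $\Theta:M\to\ft^*$ is \textbf{admissible} if $\Theta(u_k)=0$ where $r_k<1$, and
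$$
|\Theta(u_k)|\le Cr_k,\qquad|d\Theta|_\Phi\le C,\qquad|\Theta|_\Phi\le C\rho .
$$
\end{definition}

For such a map and $e\in\bbR^3$, the derivative of $\phi_{\epsilon e\otimes\Theta}$ at $\epsilon=0$ is a vector field $V$ lifting $e\otimes\Theta$, with
\begin{equation}\label{Vbounds}
|V|\le C\rho,\qquad|\cL_Vg|\le C .
\end{equation}

Let $\cV$ be the set of nonzero vectors \eqref{vJk}. It spans $W$. For $v\in\cV$, put $s_v=(1+|x(v)|^2)^{1/2}$, so that $|ds_v|\le C$. Define
$$
\Pi_1=\min_{J\in\cJ}\prod_{j\in J}s_j,\qquad\Pi_2=\min_\cB\prod_{v\in\cB}s_v ,
$$
where $\cB\subset\cV$ runs over the bases of $W$ and empty products equal $1$. We call $J$ and $\cB$ \textbf{minimal} at a point if they realize these minima there. By \eqref{CB}, and because $(u_j)_{j\in J}$ and $\cB$ together form a basis of $\ft$, we have
\begin{equation}\label{Pi}
\det\Phi\ge\frac c{\Pi_1},\qquad\Pi_2\ge c(1+|x'|),\qquad\int_{|x^1|\le CR^2}\frac{dx^1}{\Pi_1\Pi_2}\le C(\log R)^n .
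\end{equation}
The last bound holds for $R\ge2$, uniformly in $x^2$ and $x^3$.

Suppose $J$ is minimal and $\xi_{J,j}(u_k)\ne0$. Then $s_k\ge s_j$, since $j$ can be exchanged for $k$. By \eqref{vJk}, there is thus $C_1\ge1$ such that
\begin{equation}\label{exchange}
s_{v_{J,k}}\le C_1s_k\quad\text{whenever $J$ is minimal and $v_{J,k}\neq0$.}
\end{equation}
Put $\eta(s)=s\,\kappa(s/4C_1)$. We define two finite families of maps $M\to\ft^*$.

\emph{First kind.} For $\xi=\xi_{J,j}\in K$, let
$$
\psi_\xi=\Big(\sum_{\xi(u_k)\ne0}s_k^{-1}\Big)^{-1},\qquad\Theta_\xi=\eta(\psi_\xi)\,\xi .
$$

\emph{Second kind.} Let $\xi=\xi_{\cB,v}\in W^*$ belong to the basis dual to some $\cB$. For $J\in\cJ$, let $\xi^J\in\ft^*$ be the extension of $\xi$ vanishing on $U_J$, so that $\xi^J(u_k)=\xi(v_{J,k})$. Let
$$
\psi_\xi=\Big(\sum_{v'\in\cV,\ \xi(v')\ne0}s_{v'}^{-1}\Big)^{-1},\qquad\tilde\chi_J=\prod_{\xi^J(u_k)\ne0}\kappa\Big(\frac{2C_1s_k}{\psi_\xi}\Big).
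$$
By \eqref{exchange}, $\tilde\chi_J=1$ where $J$ is minimal. So we may put
$$
\chi_J=\tilde\chi_J\Big/\sum_{J'}\tilde\chi_{J'},\qquad\Theta_\xi=\eta(\psi_\xi)\sum_J\chi_J\,\xi^J .
$$

\begin{lemma}\label{fields}
The maps $\Theta_\xi$ are admissible. Where $J$ and $\cB$ are minimal, we have $\psi_{\xi_{J,j}}\asymp s_j$ for $j\in J$ and $\psi_{\xi_{\cB,v}}\asymp s_v$ for $v\in\cB$.
\end{lemma}

\begin{proof}
The second claim follows from the exchange argument above. For the first, write $\psi=\psi_\xi$. We only need to consider points where $\psi\ge4C_1$.

For the first kind, $\xi(u_k)\ne0$ implies $r_k\ge\psi/2$. Since $\xi\in K$, this gives $|\xi|_\Phi\le C\psi^{-1/2}$. By \eqref{basic}, $|d\psi|\le C\sum_{\xi(u_k)\ne0}(\psi/s_k)^2s_k^{1/2}\le C\psi^{1/2}$. As $\psi\le\rho^2$, all the required bounds follow.

For the second kind, $\chi_J\ne0$ and $\xi^J(u_k)\ne0$ imply $r_k\ge\psi/4C_1\ge1$. This gives the conditions on $\Theta_\xi(u_k)$, and also $|\xi^J|_\Phi\le C$ where $\chi_J\neq0$. Since $\psi\le C\rho$ and $|d\psi|\le C$, it remains to bound $\psi\sum d\chi_J\otimes\xi^J$. The factors of $\tilde\chi_J$ vary only where $s_k\asymp\psi$, so $|d\chi_J|\le C\psi^{-1/2}$. Choose $J'$ with $\chi_{J'}\ne0$ at the point considered. Since $\sum d\chi_J=0$, we may replace $\xi^J$ by $\xi^J-\xi^{J'}$ in the sum. This difference lies in $K$, so its norm is at most $C\psi^{-1/2}$ when $\chi_J\ne0$. The two factors $\psi^{-1/2}$ give the bound.
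\end{proof}

We can now define the averaging operator. Let $\upsilon$ be an even Schwartz function with $\upsilon(0)=1$ and Fourier transform supported in $[-1,1]$, and put $\cR=\upsilon(\sqrt\Delta)$. By bounded geometry and finite propagation speed \cite{CGT}, $\cR$ has a smooth bounded kernel supported within distance $1$ of the diagonal. It commutes with $d$. It is chain homotopic to the identity through $d^*\Delta^{-1}(1-\cR)$, whose kernel has the same support property.

Let $\Theta=\sum_\xi e_\xi\otimes\Theta_\xi$, where the $e_\xi$ are independent and uniformly distributed in a small ball of $\bbR^3$. We take the ball so small that Lemma~\ref{lift} applies with $\tilde\lambda=\lambda$ and $\epsilon=\frac18$, and that $\rho\circ\phi_\Theta\asymp\rho$. If $\varphi_T$ denotes the average of a form $\varphi$ over $T$, set
$$
\cS\varphi=\mathbb E\big[\phi_\Theta^*\cR\varphi_T\big].
$$
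This operator commutes with $d$ and takes locally $L^2$ forms to smooth forms.

\begin{proposition}\label{average}
At each point $p\in M$,
$$
|\cS\varphi|\le C\,\Pi_1^{-1}\Pi_2^{-3/2}\,\|\varphi\|_{L^2(\{c\rho(p)\le\rho\le C\rho(p)\})} .
$$
\end{proposition}

\begin{proof}
Let $p$ lie over $x$. Let $y=\sum e'_\nu\otimes\nu$, where $\nu$ runs over all the constant vectors $\xi_{J,j}$ and $\xi^J$ above, and the $e'_\nu$ are new independent variables, uniform in the unit ball. Then $|y|\le C_2$ for some $C_2$.

Take $J$ and $\cB$ minimal at $p$. For each $\xi=\xi_{J,j}$ and each $\xi=\xi_{\cB,v}$, select the vector $\Theta_\xi(p)$ if $\psi_\xi\ge8C_1$. Otherwise select $\xi$ or $\xi^J$, according to the kind of $\xi$. The $n$ selected vectors are block triangular with respect to $K\subset\ft^*$. By Lemma~\ref{fields}, their determinant is at least $c\Pi_1\Pi_2$ in absolute value. Conditioning on the coefficients of all other vectors, we see that the random point $x+\Theta(p)+y$ has density at most $C(\Pi_1\Pi_2)^{-3}$. On its range $O\subset E$, we have $\rho\asymp\rho(p)$ and $\det\Phi\ge c/\Pi_1(p)$.

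Regard $|\cR\varphi_T|$ as a function on $E$, and let $a(\tilde x)$ be its supremum over the ball of radius $C_2$ about $\tilde x$. By Lemma~\ref{paths}, $a(\tilde x)^2\le C\int_{B(\tilde p,C)}|\varphi_T|^2$ for every $\tilde p$ over $\tilde x$. Integrating in $\tilde p$ gives $\int_Oa^2\det\Phi\,dx\le C\|\varphi\|^2$, with the norm taken over the region in the statement. Since $|d\phi_\Theta|\le C$,
$$
|\cS\varphi|^2(p)\le C\,\mathbb E\big[a(x+\Theta(p)+y)^2\big]\le C(\Pi_1\Pi_2)^{-3}\,\Pi_1\|\varphi\|^2 .\qedhere
$$
\end{proof}

\section{Decay of $L^2$ harmonic forms}\label{s5}

In this section we show that $L^2$ harmonic forms have degree $2n$, form a finite-dimensional space, and decay slightly faster than square integrability requires. Norms of forms are $L^2$ norms, and $\chi_R=1-\kappa(\rho/R)$.

For a smooth function $f$, let $d_f=e^{-f}de^f$ and $D_f=d_f+d_f^*$, and write $D=D_0$. These operators $D_f$ are essentially self-adjoint because $M$ is complete. For a symmetric $2$-tensor $B$, let $Q(B)=\sum B_{ij}\,e^i\wedge\iota_{e_j}-\frac12\operatorname{tr}B$ in an orthonormal frame. Then
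\begin{equation}\label{Witten}
D_f^2=\Delta+|df|^2+2Q(\nabla df).
\end{equation}
For a vector field $V$, we have $d_f\iota_V+\iota_Vd_f=\cL_V+Vf$. Pair this with a compactly supported form $\varphi$ and integrate by parts, as in \cite{DX}. The result is
\begin{equation}\label{DX}
\Big|\int_M\big\langle\big(Q(\tfrac12\cL_Vg)+Vf\big)\varphi,\varphi\big\rangle\Big|\le\big\||V|\varphi\big\|\,\|D_f\varphi\| .
\end{equation}

The unit quaternions $\Sp(1)$ act on forms by parallel isometries. These commute with $\Delta$, as do the Lefschetz operators $L_a=\omega_a\wedge$ and their adjoints $\Lambda_a$. The average of $B$ over $\Sp(1)$ is $\overline B=\frac14\sum_{a=0}^3B(I_a\cdot,I_a\cdot)$, where $I_0=1$.

\begin{lemma}\label{potential}
We have $\overline{\nabla d(\rho^2)}=g$.
\end{lemma}

\begin{proof}
For $X\in\ft$, put $g_X=\sum_{a=0}^3(I_aX^\flat)^2$. Since $dx^a(X)=\pm I_aX^\flat$ and $X^\flat=\Phi^{-1}(X,\theta)$, formula \eqref{metric} says that
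$$
g=\sum_jg_{b_j}+\sum_k\frac{g_{u_k}}{2r_k}.
$$
The function $x^a(X)$ is pluriharmonic for $I_b$ when $b\in\{1,2,3\}\setminus\{a\}$, so its averaged Hessian vanishes. For a function $F$ on $\bbR^3$, the averaged Hessian of $F(x(X))$ is therefore $\frac14(\sum_a\partial_a^2F)\,g_X$. Apply this to $F(y)=|y-\lambda_k|$ with $X=u_k$, and to $F(y)=\frac23|y|^2$ with $X=b_j$. This proves the identity on a dense set, hence everywhere.
\end{proof}

\begin{proposition}[Hardy inequality]\label{Hardy}
Every compactly supported form $\varphi$ of degree $k\ne2n$ satisfies $\|\varphi/\rho\|\le C\|D\varphi\|$. In particular, $\cH^k=0$ for $k\neq2n$.
\end{proposition}

\begin{proof}
By Hodge duality, assume $k<2n$. At a given point, let $\Xi$ be a quaternionic line containing $\nabla\rho$. Let $g_\Xi$ be the part of $g$ along $\Xi$, and let $\deg_\Xi$ be the degree of a form along $\Xi$. By Lemma~\ref{potential},
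$$
\overline{\nabla d\log\rho^2}=\rho^{-2}\big(g-|d\rho|^2g_\Xi\big).
$$
Apply \eqref{DX} with $f=0$ and $V=\nabla\log\rho^2$ to all the $\Sp(1)$-translates of $\varphi$, and average. This gives
\begin{equation}\label{averaged}
\int_M\rho^{-2}\Big((2n-k)|\varphi|^2-|d\rho|^2\big\langle(2-\deg_\Xi)\varphi,\varphi\big\rangle\Big)\le2\|\varphi/\rho\|\,\|D\varphi\| .
\end{equation}
If $k\le2n-2$, the bracket is at least $\frac23|\varphi|^2$ by \eqref{drho}, which proves the inequality.

Next let $k=2n-1$, and suppose that $\Lambda_a\varphi=0$ for $a=1,2,3$. Write $\varphi=\sum\varphi_j$ according to $\deg_\Xi$, and $\Lambda_a=\Lambda_a'+\Lambda_a''$ according to $\Xi\oplus\Xi^\perp$. Then $\Lambda_a''\varphi_0=-\Lambda_a'\varphi_2$. The form $\varphi_0$ has degree $2n-1$ on a space of complex dimension $2n-2$, so the Lefschetz commutation relation gives $|\Lambda_a''\varphi_0|\ge|\varphi_0|$. The three K\"ahler forms of $\Xi$ are orthogonal and have squared norm $2$. Hence
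$$
3|\varphi_0|^2\le\sum_a|\Lambda_a'\varphi_2|^2\le2|\varphi_2|^2 .
$$
It follows that $\langle(2-\deg_\Xi)\varphi,\varphi\rangle\le2|\varphi_0|^2+|\varphi_1|^2\le|\varphi|^2$. So the bracket in \eqref{averaged} is at least $\frac13|\varphi|^2$.

The subbundle $\bigcap\ker\Lambda_a$ and its orthogonal complement are preserved by $\Delta$. On the complement, $|\varphi|\le C\sum|\Lambda_a\varphi|$ and $\|D\Lambda_a\varphi\|\le C\|D\varphi\|$, so the case of degree $2n-3$ applies.

For the last claim, apply the inequality to $\chi_R\alpha$ with $\alpha\in\cH^k$, and let $R\to\infty$.
\end{proof}

Write $\cH=\cH^{2n}$. Let $\cE\subset\rho L^2$ be the completion of the compactly supported odd forms for the norm $\|D\cdot\|$. Proposition~\ref{Hardy} has two consequences. First,
\begin{equation}\label{Hodge}
L^2\Omega^{\rm even}=\cH\oplus D\cE .
\end{equation}
Second, by duality, every odd form $\beta$ with $\rho\beta\in L^2$ can be written as
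\begin{equation}\label{solve}
\beta=D\varphi\quad\text{with $\varphi$ even and}\quad\|\varphi\|\le C\|\rho\beta\| .
\end{equation}

The dimension of $\cH$ is a bi-Lipschitz invariant. Let $e_1,e_2,e_3$ be the standard basis of $\bbR^3$. Generic points $\lambda_k\in\bbR e_2$ satisfy \eqref{circuit}, so Proposition~\ref{qi} allows us to assume the following.

\begin{hypothesis}\label{line}
For the rest of the paper, $\lambda_k\in\bbR e_2$ for all $k$.
\end{hypothesis}

Choose $X'\in W$ that lies in no $U_S$ with $W\not\subset U_S$ and is annihilated by no $\xi_{\cB,v}$. (If $m=0$, then $X'=0$.) Choose $X''\in\ft$ that lies in no proper $U_S$ and is annihilated by no $\xi_{J,j}$. For small $t>0$, put
$$
X_t=tX'+t^2X'',\qquad f_t=x^1(X_t).
$$
For $I\in\cI$, write $X_t=\sum_{k\in I}a^I_ku_k$. The signs of the $a^I_k$ do not depend on $t$, and
\begin{equation}\label{ft}
f_t=\sum_{k\in I}a_k^Ix_k^1,\qquad ct^2\le|a_k^I|\le Ct,\qquad|df_t|\le C(t+t^2\rho).
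\end{equation}
Thus $f_t$ is a Morse function whose critical points are the $p_I$.

\begin{proposition}\label{gap}
For small $t$ and $f=f_t$, the $L^2$ kernel of $D_f$ lies in degree $2n$ and has dimension at most $|\cI|$. If $\Pt$ is the orthogonal projection onto it, then $\|\varphi-\Pt\varphi\|\le Ct^{-1}\|D_f\varphi\|$ for every $\varphi$ in the domain of $D_f$.
\end{proposition}

\begin{proof}
We work more generally with $f=\nu f_t$ for $\nu\ge1$.

\emph{Step 1: an estimate far away.} Let $V$ be the lift of $e_1\otimes\sum\pm\Theta_\xi$, where the sign is that of $\xi(X'')$ for the first kind and that of $\xi(X')$ for the second. We have $\Theta_\xi(X_t)=t^2\eta(\psi_\xi)\xi(X'')$ for the first kind, and $\Theta_\xi(X_t)=\eta(\psi_\xi)(t\xi(X')+O(t^2))$ for the second. By Lemma~\ref{fields},
$$
Vf_t\ge c\,(t|x'|+t^2|x|)-Ct .
$$
By \eqref{rho}, there is $L_0$ such that $Vf_t\ge ct\rho$ where $\rho\ge L_0/t$. By \eqref{Vbounds}, the field $V/\rho$ is bounded and $|\cL_{V/\rho}g|\le C/\rho$. Apply \eqref{DX} to this field. After increasing $L_0$, we obtain
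\begin{equation}\label{outer}
t\|\varphi\|\le C\|D_f\varphi\|\quad\text{if $\varphi$ has compact support in }\{\rho\ge L_0/t\}.
\end{equation}
In particular, $D_f$ is Fredholm. We also see that $|df_t|\ge ct$ outside a compact set.

\emph{Step 2: the Lefschetz argument.} By Hypothesis~\ref{line}, rotation about $e_2$ acts on $\bbH^d\times\bbH^m$, commutes with $G$ and preserves the level set. It induces a vector field $Y$ on $M$ with $|Y|\le C\rho$ and $\cL_Y\omega_1=\pm\omega_3$. So $\omega_3=d\beta$ with $|\beta|\le C\rho$. Since $f$ is pluriharmonic for $I_3$, formula \eqref{Witten} shows that $D_f^2$ commutes with $L_3$ and $\Lambda_3$. Hence $\|D_fL_3\varphi\|\le C\|D_f\varphi\|$. Pair the identity $L_3\varphi=d_f(\beta\wedge\varphi)+\beta\wedge d_f\varphi$ with $L_3\varphi$. As $L_3$ is injective in degrees less than $2n$, in those degrees we get
\begin{equation}\label{inner}
\|\varphi\|^2\le C\|\rho\varphi\|\,\|D_f\varphi\| .
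\end{equation}
The same holds for $-f$, so by Hodge duality \eqref{inner} holds in all degrees other than $2n$.

\emph{Step 3: the gap.} Let $\varphi$ have compact support and degree other than $2n$, and let $R=L/t$ with $L\ge L_0$. Apply \eqref{outer} to $(1-\chi_R)\varphi$ and \eqref{inner} to $\chi_{2R}\varphi$. With $C$ independent of $L$,
$$
\|\varphi\|_{\{\rho\ge2R\}}\le\frac Ct\|D_f\varphi\|+\frac CL\|\varphi\|,\qquad\|\chi_{2R}\varphi\|\le CR\|D_f\varphi\|+C\|\varphi\|_{\{\rho\ge2R\}} .
$$
Fixing $L$ large gives $t\|\varphi\|\le C\|D_f\varphi\|$. The nonzero spectrum of $D_f^2$ is the same on even and on odd forms, so this proves everything except the bound on the dimension.

\emph{Step 4: the dimension.} We first check that $\nabla X$ is bounded for each $X\in\ft$. Let $\xi=\Phi^{-1}X$. Write $\Phi=\sum c_a\,a\otimes a$, where $a$ runs over the $b_j$ and the $u_k$. By Cramer's rule and Cauchy--Binet, $\xi(u_k)\det\Phi$ is a linear combination of the products $\prod_{a\in A}c_a$ for which $A$ together with $u_k$ is a basis of $\ft$. Each such product is at most $Cr_k\det\Phi$, so $|\xi(u_k)|\le Cr_k$. Since $X^\flat=\xi(\theta)$,
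$$
dX^\flat=\sum_k\xi(u_k)\Big(\frac{dr_k\wedge u_k^\flat}{2r_k^2}+d\vartheta_k\Big).
$$
By \eqref{basic}, each bracket has norm at most $C/r_k$. Thus $\nabla X$ is bounded, and so is $\nabla df_t$.

By \eqref{Witten}, the operators $D_{\nu f_t}$ then have a common domain and form a continuous Fredholm family. Their odd kernels vanish, so $\dim\ker D_{\nu f_t}$ is an index and does not depend on $\nu$. For large $\nu$, the zeroth-order term of \eqref{Witten} is at least $\nu$ outside any fixed neighbourhood of the critical points. The usual harmonic oscillator approximation \cite{Wi}, \cite[Chapter 11]{CFKS} therefore applies as on a closed manifold. It bounds the dimension of the kernel by the number of critical points.
\end{proof}

\begin{theorem}\label{decay}
The space $\cH$ is finite-dimensional. There is $\delta\in(0,1)$ such that every $\alpha\in\cH$ satisfies $\rho^\delta\alpha\in L^2$ and $\|\alpha-\Pt\alpha\|=O(t^{\delta/2})$.
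\end{theorem}

\begin{proof}
Write $D_{f_t}=D+\hat c$. By \eqref{ft}, the endomorphism $\hat c$ has norm at most $Ct$ where $\rho\le2/t$. Let $R=t^{-1/2}$. By \eqref{solve}, we can solve $D\varphi=\chi_R\hat c\alpha$ with $\|\varphi\|\le CtR\|\alpha\|$. Then
$$
D_{f_t}\big(\chi_{1/t}(\alpha-\varphi)\big)=[D,\chi_{1/t}](\alpha-\varphi)+\chi_{1/t}\,\hat c\big((1-\chi_R)\alpha-\varphi\big).
$$
The right side has norm at most $Ct(\|\alpha\|_{\{\rho\ge R\}}+\|\varphi\|)$. So Proposition~\ref{gap} gives
\begin{equation}\label{approx}
\|\alpha-\Pt\alpha\|\le C\big(t^{1/2}\|\alpha\|+\|\alpha\|_{\{\rho\ge t^{-1/2}\}}\big).
\end{equation}
Hence $\Pt$ is injective on any finite-dimensional subspace of $\cH$ once $t$ is small, and $\dim\cH\le|\cI|$.

By finite dimensionality, $\|\alpha'\|_{\{\rho\ge R\}}\le\frac12\|\alpha'\|$ for all $\alpha'\in\cH$ and all large $R$. Using \eqref{Hodge}, write $(1-\chi_R)\alpha=\alpha'+D\beta$. Pairing with $\alpha'$ gives $\|\alpha'\|\le\frac12\|(1-\chi_R)\alpha\|$. Pairing with $D\beta$ and using Proposition~\ref{Hardy} gives
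$$
\|D\beta\|^2=-\big\langle[D,\chi_R]\alpha,\beta\big\rangle\le C\|\alpha\|_{\{R\le\rho\le2R\}}\|D\beta\| .
$$
So the tail $e(R)=\int_{\rho\ge R}|\alpha|^2$ satisfies $e(2R)\le C(e(R)-e(2R))$, and therefore decays like a negative power of $R$. Together with \eqref{approx}, this proves the theorem.
\end{proof}

\section{Reduced $L^2$ cohomology of Taub-NUT deformations}\label{s6}

In this last section we compute $\dim\cH$ by integrating harmonic forms over two families of noncompact cycles. Consider the codimension two submanifolds
$$
Y_k^+=\{z_k=0\}=\{x_k\in\bbR_{\ge0}e_1\},\qquad Y_k^-=\{w_k=0\}=\{x_k\in\bbR_{\le0}e_1\}.
$$
They are co-oriented by $z_k$ and $w_k$, viewed as sections of complex line bundles on $M$. By Hypotheses~\ref{hyp} and~\ref{line},
\begin{equation}\label{simple}
\text{at each point of $M$, the set $\{k:x_k^2=x_k^3=0\}$ is independent.}
\end{equation}
In the coordinates of Section~\ref{s2}, the $Y_k^\pm$ are thus coordinate hyperplanes, and they meet transversally. For $I\in\cI$ and $\epsilon\in\{\pm1\}^I$, let
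$$
Z_I^\epsilon=\bigcap_{k\in I}Y_k^{\epsilon_k}.
$$
On $Z_I^\epsilon$, the pair $(x^2,x^3)$ is constant and equal to its value at $p_I$. By \eqref{simple}, these values differ for different $I$.

The second family comes from the hyperplanes $A_k=\{x^2_k=0\}\subset\ft^*$. For a closed chamber $P$ of this arrangement, let
$$
Z_P=\{x^1=x^3=0,\ x^2\in P\}.
$$
This is a smooth toric manifold, complex for $I_2$ \cite{BD}. It meets $Z_I^\epsilon$ only if $x^2(p_I)$ is a vertex of $P$. In that case they meet only at $p_I$, and transversally, since in each coordinate $q_k$ they are the preimages under $h$ of two different rays. Let $\cP$ be the set of chambers on which the linear function $X'$ is proper and bounded above.

For $Z$ in either family, define a form $\gamma_Z$ by $\int_M\gamma_Z\wedge\varphi=\int_Z\cS\varphi$ for compactly supported $\varphi$. Let $U(Z)$ be the set of points $\tilde p$ for which there is $p\in Z$ with $|x_k(\tilde p)-x_k(p)|\le\frac14r_k(p)+C_3$ for all $k$, where $C_3$ is a large constant.

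\begin{lemma}\label{Thom}
The form $\gamma_Z$ is smooth and closed, and it represents the Poincar\'e dual of $Z$ with supports in $U(Z)$. For $R\ge2$,
$$
\|\gamma_Z\|_{\{R\le\rho\le2R\}}\le C(\log R)^n .
$$
If $Z=Z_P$ with $P\in\cP$, the bound improves to $CR^{-1/2}(\log R)^n$.
\end{lemma}

\begin{proof}
As a current, $\gamma_Z$ is obtained by applying $\cR$ to $\mathbb E[(\phi_\Theta)_*Z]$. The homotopy $\phi_{s\Theta}$, $0\le s\le1$, changes $x_k$ by at most $\frac18r_k$. Moving a unit distance changes it by at most $C\sqrt{s_k}$. This proves the first claim.

By \eqref{metric}, the volume measure of $Z$ pushes forward to a constant multiple of Lebesgue measure, in $x^1$ for $Z_I^\epsilon$ and in $x^2$ for $Z_P$. Let $\varphi$ be supported in $\{R\le\rho\le2R\}$. Proposition~\ref{average} and \eqref{Pi}, or its analogue for $x^2$, give
$$
\int_Z|\cS\varphi|\le C(\log R)^n\|\varphi\|\sup_{Z\cap\{\rho\asymp R\}}\Pi_2^{-1/2}.
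$$
We always have $\Pi_2\ge1$. On $Z_P$ with $P\in\cP$, we have $|x|\le C(1+|x'|)$, and so $\Pi_2\ge c\rho$.
\end{proof}

In particular, if $U(Z)\cap U(Z')$ is compact, then $\int\gamma_Z\wedge\gamma_{Z'}$ is the intersection number of $Z$ and $Z'$.

By Theorem~\ref{decay} and Proposition~\ref{average}, every $\alpha\in\cH$ satisfies
\begin{equation}\label{pointwise}
|\cS\alpha|\le C\|\rho^\delta\alpha\|\,\rho^{-\delta}(\Pi_1\Pi_2)^{-1}.
\end{equation}
So the \textbf{periods}
$$
c_I^\epsilon(\alpha)=\int_{Z_I^\epsilon}\cS\alpha=\int_M\gamma_{Z_I^\epsilon}\wedge\alpha
$$
converge absolutely. We write $c_I(\alpha)$ when all signs are positive.

For an independent set $S$ with $n-1$ elements, let $\ell_S\in\ft^*$ be a primitive integral vector annihilating $U_S$. Then $\ell_S(u_k)=\pm1$ if $S\cup\{k\}\in\cI$, and $\ell_S(u_k)=0$ otherwise. Define
$$
\cC=\Big\{c\in\bbR^\cI:\ \sum_k\ell_S(u_k)\,c_{S\cup\{k\}}=0\ \text{ for all such $S$ with }W\subset U_S\Big\}.
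$$

\begin{proposition}\label{relations}
For $\alpha\in\cH$, we have $c_I^\epsilon(\alpha)=(\prod_k\epsilon_k)\,c_I(\alpha)$ and $(c_I(\alpha))_{I\in\cI}\in\cC$.
\end{proposition}

\begin{proof}
Fix an independent set $S$ with $n-1$ elements and signs $(\epsilon_j)_{j\in S}$. Put $\ell=\ell_S$ and $Y=\bigcap_{j\in S}Y_j^{\epsilon_j}$. In the rest of the proof, the indices $j,k$ satisfy $\ell(u_j)\ne0$ and $\ell(u_k)\ne0$.

On $Y$ we have $x^2+ix^3=y_0+\zeta\ell$ with $y_0$ constant and $\zeta\in\bbC$. Thus $iz_kw_k=\pm(\zeta-\zeta_k)$, where the constants $\zeta_k$ are distinct by \eqref{simple}. In particular $r_k\ge|\zeta-\zeta_k|$. By \eqref{metric}, the volume measure of $Y$ pushes forward to a constant multiple of $|\ell|_\Phi^2\,dx^1d^2\zeta$, and $|d\zeta|\le C|\ell|_\Phi^{-1}$ on $Y$.

We use two kinds of functions on $Y$: first $\Psi=z_kw_k$, and second, when $W\subset U_S$, the function $\Psi=\prod_kz_k^{\ell(u_k)}$. The current $\frac1{2\pi}d(d\arg\Psi)$ is the intersection of $Y$ with $Y_k^++Y_k^-$ in the first case, and with $\sum\ell(u_k)Y_k^+$ in the second. Apply this current to $\chi_R\cS\alpha$. Since $\cS\alpha$ is closed, both assertions follow once we show that
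$$
\int_Y|d\chi_R|\,|d\arg\Psi|\,|\cS\alpha|\longrightarrow0\quad\text{as }R\to\infty .
$$
Integrate first in $x^1$, using \eqref{pointwise} and \eqref{Pi}. The integral is then at most a constant times
$$
R^{-1-\delta}(\log R)^n\int\sup\big(|\ell|_\Phi^2\,|d\arg\Psi|\big)\,d^2\zeta ,
$$
where the supremum is over the points of $Y\cap\{\rho\le2R\}$ with given $\zeta$. On this set $|\zeta|\le CR^2$. It suffices to show that the last integral is $O(R\log R)$.

In the first case, the integrand is at most
$$
\frac{C|\ell|_\Phi}{|\zeta-\zeta_k|}\le\frac C{|\zeta-\zeta_k|}\Big(|\ell\circ\sigma|+\sum_j|\zeta-\zeta_j|^{-1/2}\Big).
$$
If $\ell\circ\sigma\ne0$, then in fact $|\zeta|\le CR$. So the integral is $O(R)$ whether or not $\ell\circ\sigma$ vanishes.

In the second case $\ell\in K$, so $\Psi$ is a $G$-invariant function on $\bbH^d\times\bbH^m$. Its gradient on the quotient is bounded by its flat gradient, whence
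$$
|d\arg\Psi|\le\sum_k\frac1{|z_k|}=\sum_k\frac{|w_k|}{|\zeta-\zeta_k|}\le\sum_k\frac{\sqrt{2r_k}}{|\zeta-\zeta_k|}.
$$
Also $|\ell|^2_\Phi=\sum_j1/(2r_j)$. So the integrand is at most
$$
C\sum_k|\zeta-\zeta_k|^{-3/2}+CR\sum_{j\ne k}|\zeta-\zeta_j|^{-1}|\zeta-\zeta_k|^{-1},
$$
and the integral is $O(R\log R)$.
\end{proof}

\begin{proposition}\label{upper}
The period map $\cH\to\cC$ is injective.
\end{proposition}

\begin{proof}
Let $f=f_t$. Let $Z_I^\pm$ be the cycle $Z_I^\epsilon$ with $\epsilon_k=\pm\operatorname{sign}a_k^I$, and let $\gamma_I^\pm$ be the corresponding form. These do not depend on $t$. By \eqref{ft}, we have $\pm f\ge ct^2\rho-C$ on $U(Z_I^\pm)$. So $U(Z_I^+)\cap U(Z_{I'}^-)$ is compact. The cycles $Z_I^+$ and $Z_{I'}^-$ are disjoint if $I\ne I'$, and they meet transversally at the single point $p_I$ if $I=I'$. With Lemma~\ref{Thom}, this gives
\begin{equation}\label{dual}
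\int_M\gamma_I^+\wedge\gamma_{I'}^-=\pm\delta_{II'},\qquad\|e^{\mp f}\gamma_I^\pm\|\le C|\log t|^{n+1}.
\end{equation}

The form $e^{-f}\gamma_I^+$ is $d_f$-closed. It therefore differs from its projection under $\Pt$ by an element of the closure of $d_f\Omega_c$, and such elements pair to zero with $e^f\gamma_{I'}^-$. By \eqref{dual}, the forms $\Pt(e^{-f}\gamma_I^+)$ are linearly independent. By Proposition~\ref{gap}, they are a basis of $\ker D_f$. Thus, for $\alpha\in\cH$,
\begin{equation}\label{expansion}
\Pt\alpha=\sum_I\pm\Big(\int_M\Pt\alpha\wedge e^f\gamma_I^-\Big)\,\Pt(e^{-f}\gamma_I^+).
\end{equation}

Suppose that all $c_I(\alpha)$ vanish. Then $\int\alpha\wedge\gamma_I^-=0$ by Proposition~\ref{relations}, so
$$
\int_M\Pt\alpha\wedge e^f\gamma_I^-=\int_M(\Pt\alpha-\alpha)\wedge e^f\gamma_I^-+\int_M\alpha\wedge(e^f-1)\gamma_I^- .
$$
The first term is $O(t^{\delta/2}|\log t|^{n+1})$ by Theorem~\ref{decay}. On $U(Z_I^-)$ we have $f\le C$ and $|f|\le Ct\rho^2$, so $|e^f-1|\le C(t\rho^2)^{\delta/4}$. Since $\rho^\delta\alpha$ and $\rho^{-\delta/2}\gamma_I^-$ are in $L^2$, the second term is $O(t^{\delta/4})$. By \eqref{dual} and \eqref{expansion}, $\Pt\alpha\to0$ as $t\to0$. Since also $\Pt\alpha\to\alpha$, we conclude that $\alpha=0$.
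\end{proof}

\begin{proposition}\label{lower}
The harmonic projections of the forms $\gamma_{Z_P}$, for $P\in\cP$, are linearly independent.
\end{proposition}

\begin{proof}
Let $\gamma=\sum_{P\in\cP}a_P\gamma_{Z_P}$. By Lemma~\ref{Thom}, $\rho^{1/4}\gamma\in L^2$. Suppose that $\gamma$ is orthogonal to $\cH$. Since $\gamma$ is closed, \eqref{Hodge} gives $\beta\in\cE$ with $\gamma=D\beta=d\beta$. Apply Proposition~\ref{Hardy} to $\mu\beta$, where $\mu=\min(\rho,R)^{\delta'}$ and $0<\delta'\le\frac14$:
$$
\|\mu\beta/\rho\|\le C\|\mu\gamma\|+C\delta'\|\mu\beta/\rho\| .
$$
Taking $\delta'$ small and letting $R\to\infty$ shows that $\rho^{\delta'-1}\beta\in L^2$. For $Z=Z_I^\epsilon$, Lemma~\ref{Thom} then gives
$$
\int_M\chi_R\,\gamma\wedge\gamma_Z=-\int_Md\chi_R\wedge\beta\wedge\gamma_Z=O\big(R^{-\delta'}(\log R)^n\big).
$$
Hence $\int\gamma\wedge\gamma_Z=0$.

The set $U(Z_P)\cap U(Z_I^\epsilon)$ is compact, because for $k\in I$ it confines $x_k$ near two cones about the axes $e_1$ and $e_2$ that meet only at $0$. So the intersection numbers computed above show that $\sum_{P\ni p}\pm a_P=0$ for every vertex $p$ of the arrangement.

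Fix a small $t$. On each $P\in\cP$, the function $X_t$ attains its maximum at a single vertex, and this vertex determines $P$. If some $a_P\neq0$, choose such a $P$ for which the maximum is largest. Its top vertex lies in no other $P'$ with $a_{P'}\ne0$, which is a contradiction.
\end{proof}

We have shown that $|\cP|\le\dim\cH\le\dim\cC$. To close the gap we use the following fact, see \cite[Theorem 2 and \S3]{HS}. For the real arrangement of a smooth toric hyperk\"ahler manifold, three numbers agree: the number of bounded chambers, the middle Betti number of the manifold, and the dimension of the space of top-dimensional reduced cycles of the simplicial complex of independent sets. All three equal $1$ when the manifold is a point.

\begin{theorem}\label{main}
We have $\cH^k=0$ for $k\ne2n$, and
$$
\dim\cH^{2n}=|\cP|=\dim\cC=\sum_Fb_{\frac12\dim F}(F),
$$
where $F$ runs over the components of the fixed set of $T_\sigma$.
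\end{theorem}

\begin{proof}
The vanishing is in Proposition~\ref{Hardy}. Let $\cM$ be the family of minimal independent sets $S$ with $W\subset U_S$. An independent set whose span contains $W$ contains exactly one member of $\cM$. So the components of the fixed set are the manifolds $F_S=\{x_k=0\text{ for }k\in S\}$, with $S\in\cM$. Each $F_S$ is the toric hyperk\"ahler manifold of the arrangement induced on $A_S=\bigcap_{k\in S}A_k$. Let $b_S$ be its middle Betti number.

The variables and the equations defining $\cC$ split according to the member $S$ of $\cM$ that their index set contains. Multiply each $c_I$ by $\det(u_k)_{k\in I}=\pm1$, so as to view $c$ as an oriented chain. The equations of the block $S$ then say that this chain is a top-dimensional cycle of the complex $\{S':S\sqcup S'\text{ is independent}\}$. Hence $\dim\cC=\sum b_S$.

Now let $P\in\cP$. The face on which $X'$ is maximal is a bounded chamber of some $A_S$ with $S$ independent, and $X'$ is a combination of the $u_k$, $k\in S$, with all coefficients nonzero. By the choice of $X'$, this means that $S\in\cM$. Conversely, let $S\in\cM$ and take a bounded chamber of $A_S$. Among the $2^{|S|}$ chambers of $\ft^*$ adjacent to it, exactly one has it as the face on which $X'$ is maximal. That chamber belongs to $\cP$, because this face is bounded. Hence $|\cP|=\sum b_S$.

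Propositions~\ref{upper} and~\ref{lower} now give the result.
\end{proof}

The number $\sum b_S=\dim\cC$ does not depend on $\lambda$, and neither do the diffeomorphism types of the $F_S$. By Proposition~\ref{qi}, Theorem~\ref{B} therefore holds for all $\lambda$ satisfying Hypothesis~\ref{hyp}. We finish with the examples announced in Corollary~\ref{C}.

\begin{example}\label{ex1}
If $m=n$, or more generally if $T_\sigma=T$, the fixed set consists of the points $p_I$. Thus $\dim\cH^{2n}=|\cI|=\chi(M)$. At the other extreme, if $m=0$, then $\dim\cH^{2n}=b_{2n}(M)$. The intersection form on $H_c^{2n}(M)$ is definite by \cite[Theorem 1]{HS}, so this is the dimension of $\Im(H_c^{2n}(M)\to H^{2n}(M))$, in agreement with \cite{Ro}.
\end{example}

\begin{example}\label{ex2}
For $M=\bbH^n$, the fixed set is the coordinate subspace given by the coordinates that vanish identically on $W$. It contributes $1$ if it is a point and $0$ otherwise. The Taubian-Calabi metric corresponds to $W=\bbR\cdot(1,\dots,1)$, so it has $\dim\cH^{2n}=1$.
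\end{example}

\begin{example}\label{ex3}
For $M=T^*\bbC\bbP^n$, we have $d=n+1$ and $N$ is the diagonal circle. The components of the fixed set are the cotangent bundles of the projectivized weight spaces of $\fg$ on $\bbC^{n+1}$. Each has middle Betti number $1$, so $\dim\cH^{2n}$ is the number of distinct weights. In order one, $W$ is spanned by some $\varpi(a_1,\dots,a_{n+1})$ with the $a_k$ not all equal, and $\dim\cH^{2n}$ is the number of distinct values among the $a_k$.
\end{example}

\end{document}
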